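\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\A{{\mathbf A}}
\def\C{{\mathbf C}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\frb{\mathfrak{b}}
\def\de{\partial}
\def\rd{\mathrm{d}}
\def\ta{\widetilde{\alpha}}
\def\tb{\widetilde{b}}

\begin{document}

\title[An elementary computation of the minimal exponent of cones]{An elementary computation of the minimal exponent of cones over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Chen, Dirks, and Musta\c{t}\u{a} for the minimal exponent of a complete intersection of homogeneous hypersurfaces that are smooth and transverse away from the origin. Both inequalities are obtained directly from the Bernstein-Sato functional equation, by means of one identity for an Euler vector field. The argument uses neither resolutions of singularities nor Hodge theory, and it allows arbitrary positive weights on the variables.
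\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a nonzero, noninvertible regular function on a smooth, irreducible complex variety $W$. If $\cD_W$ is the sheaf of differential operators on $W$, then we have a quasi-coherent sheaf
$$\cM=\cD_W[s]g^s/\cD_W[s]g^{s+1}.$$
The polynomials in $s$ that kill the class of $g^s$ in $\cM$ form a nonzero ideal, whose monic generator $b(s)$ is the \emph{Bernstein-Sato polynomial} of $g$. It factors as $b(s)=(s+1)\tb(s)$, and Saito's \emph{minimal exponent} $\ta(g)$ is the smallest $\lambda$ with $\tb(-\lambda)=0$, see \cite{Saito}.

Chen, Dirks, Musta\c{t}\u{a}, and Olano extended this invariant to local complete intersections in \cite{CDMO}, where they showed that it refines the log canonical threshold and detects rational singularities. All we need to know about it is the following description, which can serve as a definition. If a nonempty subscheme $Z$ of pure codimension $r$ in a smooth, irreducible variety $X$ is defined by $f_1,\ldots,f_r\in\cO_X(X)$, then \cite[Theorem~1.1]{CDMO} says that
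\begin{equation}\label{eq_def}
\ta(Z)=\ta(g),\quad\text{where}\quad g=y_1f_1+\ldots+y_rf_r\quad\text{on}\quad W=X\times\big(\A^r\smallsetminus\{0\}\big).
\end{equation}

We take $X=\A^n$ and grade $R=\C[x_1,\ldots,x_n]$ by $\deg(x_i)=w_i$, where $w_1,\ldots,w_n$ are positive integers with sum $|w|$. The purpose of this note is to give a simple proof of the following formula.

\begin{thm}\label{thm_main}
Let $Z\subseteq\A^n$ be defined by a regular sequence $f_1,\ldots,f_r\in(x_1,\ldots,x_n)^2$ of homogeneous elements of $R$, of degrees $d_1\leq\ldots\leq d_r$. Suppose that, away from the origin, the hypersurfaces defined by the $f_j$ are smooth and their sum has simple normal crossings. If
$$\alpha_q=q+\frac{|w|-d_1-\ldots-d_q}{d_q}\quad\text{for}\quad 1\leq q\leq r,$$
then
$$\ta(Z)=\min\{\alpha_1,\ldots,\alpha_r\}=\alpha_p,$$
where $p$ is the first index with $d_1+\ldots+d_p>|w|$, and $p=r$ if no index has this property.
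\end{thm}

When all $w_i$ are equal to $1$, the condition $f_j\in(x_1,\ldots,x_n)^2$ means that $d_j\geq 2$, and this is the theorem of Chen, Dirks, and Musta\c{t}\u{a} \cite[Theorem~1.1]{CDM}. They derive the upper bound from the semicontinuity of minimal exponents and the formula for Newton nondegenerate singularities. Their lower bound has two cases. One is an estimate for all divisorial valuations. The other requires the construction of a strong factorizing resolution and a general bound for $\ta(Z)$ in terms of such resolutions. For arbitrary weights, Chen, Dirks, and Olano \cite[Corollary~D]{CDO} found the integer part of $\ta(Z)$ in the Du Bois case, using mixed Hodge modules. The full formula is due to Lee \cite[Theorem~1.1]{Lee}, who takes the upper bound from \cite{CDM} and obtains the lower bound using a weighted blow-up, estimates for $b$-functions via orbifold resolutions, and Newton polyhedra. Lee's theorem allows higher order terms and a weaker transversality assumption, which we do not treat.

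What is new here is therefore the proof. Like \cite{CDM} and \cite{Lee}, we start from (\ref{eq_def}), but after that we use only the definition of $b(s)$ and textbook commutative algebra. In the next two statements, the hypotheses are those of Theorem~\ref{thm_main}, and $\tb(s)$ is attached to the function $g$ on $W$ in (\ref{eq_def}).

\begin{thm}\label{thm_upper}
We have $\tb(-\alpha_p)=0$.
\end{thm}

\begin{thm}\label{thm_lower}
If $\tb(-\lambda)=0$, then $\lambda\in\alpha_q+\frac{1}{d_q}{\mathbf Z}_{\geq 0}$ for some $q$, with $1\leq q\leq r$.
\end{thm}

The idea is that on the chart $(y_q\neq 0)$, the function $g$ is homogeneous for an Euler vector field with weights of both signs. Every root of $\tb$ produces, on a suitable chart, a nonzero section of $\cM$ that is killed by all coordinates and partial derivatives of positive weight. On such a section the Euler field has to act by $-\alpha_q$, and this gives Theorem~\ref{thm_lower}. Working instead modulo the operators of negative weight reduces Theorem~\ref{thm_upper} to the fact that a certain volume form is not exact.

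Several ingredients have precedents. The use of the Euler field is classical for weighted homogeneous isolated hypersurface singularities (see \cite[Chapter~6]{Kashiwara}), and it appears for complete intersections in \cite[Example~4.23]{CDMO} and \cite{CDO}. The positive weights that we put on the $y_j$ are those in the proof of \cite[Theorem~1.2]{CDM}. The main new step is Lemma~\ref{lem_nilp}, which controls the $y_j$ of negative weight. Detecting a root by the class of a volume form follows Walther's criterion for the root $-n/d$ of a homogeneous polynomial \cite{Walther}. To show that this class is nonzero, we use the Griffiths-Dwork reduction in a variant of the bigraded complex studied by Adolphson and Sperber \cite{AS}.

\section{An upper bound via the twisted de Rham complex}\label{sec_upper}

In this section we prove Theorem~\ref{thm_upper}. We first set up the notation used for both bounds. Note that $r\leq n$, and that the normal crossing hypothesis says the following:
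\begin{equation}\label{eq_T}
\text{if $x\in\A^n\smallsetminus\{0\}$, then the $\rd f_j(x)$ with $f_j(x)=0$ are linearly independent.}
\end{equation}

For $1\leq q\leq r$, let $D_q$ be the ring of differential operators on the affine open subset $U_q=(y_q\neq 0)$ of $W$. It is generated by the $x_i,y_j,\de_{x_i},\de_{y_j}$, and $y_q^{-1}$. The vector field
$$\theta_q=\frac{1}{d_q}\Big(\sum_{i=1}^nw_ix_i\de_{x_i}+\sum_{j=1}^r(d_q-d_j)y_j\de_{y_j}\Big)$$
satisfies $\theta_q(g)=g$. We say that $P\in D_q$ has \emph{weight} $\mu$ if $[\theta_q,P]=\mu P$. This grades $D_q$ by $\frac{1}{d_q}{\mathbf Z}$, and the generators of nonzero weight are the following:
$$\begin{array}{llll}
\text{\emph{positive generators}:} & x_i, & y_j\ \text{ for } d_j<d_q, & \de_{y_j}\ \text{ for } d_j>d_q;\\[1mm]
\text{\emph{negative generators}:} & \de_{x_i}, & \de_{y_j}\ \text{ for } d_j<d_q, & y_j\ \text{ for } d_j>d_q.
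\end{array}$$
Since $d_q\alpha_q=|w|+\sum_{d_j<d_q}(d_q-d_j)$, we have in $D_q$ the identity
\begin{equation}\label{eq_Euler}
d_q(\theta_q+\alpha_q)=\sum_{i=1}^nw_i\de_{x_i}x_i+\sum_{d_j<d_q}(d_q-d_j)\de_{y_j}y_j+\sum_{d_j>d_q}(d_q-d_j)y_j\de_{y_j}.
\end{equation}
What matters is that each term of these sums has a negative generator on the left and a positive generator on the right.

For the rest of this section, let $S=R[y_1,\ldots,y_p]$ and $h=y_1f_1+\ldots+y_pf_p$. We denote by $\Omega^{\bullet}$ the differential forms of $S$ relative to $\C[y_p]$, that is, the exterior algebra over $S$ on the $\nu=n+p-1$ elements $\rd x_1,\ldots,\rd x_n,\rd y_1,\ldots,\rd y_{p-1}$. We grade it by
$$\deg(x_i)=\deg(\rd x_i)=w_i\quad\text{and}\quad\deg(y_j)=\deg(\rd y_j)=-d_j,$$
so that both $\rd$ and $\rd h\wedge-$ preserve the degree.

\begin{lem}\label{lem_Koszul}
If $\eta\in\Omega^{\nu-1}$ is homogeneous of degree $\ell$, with $0\leq\ell<d_p$, and $\rd h\wedge\eta=0$, then $\eta\in\rd h\wedge\Omega^{\nu-2}$.
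\end{lem}

\begin{proof}
The complex $(\Omega^{\bullet},\rd h\wedge-)$ is the Koszul complex on the coefficients of $\rd h$. At a common zero $(x,y)$ of these coefficients, we have $f_j(x)=0$ for $j<p$ and $\sum_{j\leq p}y_j\rd f_j(x)=0$. Euler's formula then gives $y_pf_p(x)=0$, so $x=0$ or $y=0$ by (\ref{eq_T}). The cohomology of the complex is thus killed by a power of $\frb=(x)\cap(y)$, where $(x)=(x_1,\ldots,x_n)S$ and $(y)=(y_1,\ldots,y_p)S$. We therefore have a graded spectral sequence of local cohomology
$$E_1^{a,i}=H^i_{\frb}(\Omega^a)\Longrightarrow H^{a+i}(\Omega^{\bullet},\rd h\wedge-),$$
and it is enough to show that $H^i_{\frb}(\Omega^a)$ vanishes in degree $\ell$ when $a,i\geq 0$ and $a+i=\nu-1$.

In the Mayer-Vietoris sequence
$$H^i_{(x)}(\Omega^a)\oplus H^i_{(y)}(\Omega^a)\longrightarrow H^i_{\frb}(\Omega^a)\longrightarrow H^{i+1}_{(x)+(y)}(\Omega^a),$$
the last term is $0$, since $\Omega^a$ is free and $i+1<n+p$. The module $H^i_{(x)}(\Omega^a)$ is $0$ unless $i=n$, in which case it is spanned by monomial forms in which every $x_1,\ldots,x_n$ has negative exponent. These have degree $<0$, because $a=p-2<n$, so one of $\rd x_1,\ldots,\rd x_n$ is missing. Similarly, $H^i_{(y)}(\Omega^a)$ is $0$ unless $i=p$, in which case it is spanned by monomial forms in which every $y_1,\ldots,y_p$ has negative exponent. These have degree $\geq d_p$, because $\rd y_p$ is missing.
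\end{proof}

\begin{prop}\label{prop_nonzero}
For every $m\geq 0$, the function $y_p^me^h$ does not lie in
$$T=\sum_{i=1}^n\de_{x_i}(Se^h)+\sum_{j=1}^{p-1}\de_{y_j}(Se^h).$$
\end{prop}

\begin{proof}
By the definition of $p$, we can write $|w|-d_1-\ldots-d_{p-1}=kd_p+\ell$, for integers $k\geq 0$ and $0\leq\ell<d_p$. Note that $T$ is preserved by $y_p$ and by $\de_{y_p}$. Since $h$ has degree $0$, for $m>k$ we have
$$\Big(\sum_{i=1}^nw_i\de_{x_i}x_i-\sum_{j=1}^pd_j\de_{y_j}y_j\Big)(y_p^{m-1}e^h)=\big(\ell-(m-k)d_p\big)y_p^{m-1}e^h,$$
and the constant on the right is nonzero. Hence for $m>k$, if $y_p^me^h\in T$, then $y_p^{m-1}e^h\in T$. It is thus enough to treat the case $m=k$.

Suppose that $y_p^ke^h\in T$. In terms of the differential $\nabla=\rd+\rd h\wedge-$, this says that
$$\omega:=y_p^k\,\rd x_1\wedge\ldots\wedge\rd x_n\wedge\rd y_1\wedge\ldots\wedge\rd y_{p-1}=\nabla\eta$$
for some $\eta\in\Omega^{\nu-1}$. Since $\omega$ has degree $\ell$, we may take $\eta$ of degree $\ell$. Consider a second grading, by \emph{order}, in which the $y_j$ and $\rd y_j$ have order $1$, and the $x_i$ and $\rd x_i$ have order $0$. The order is preserved by $\rd$ and increased by $1$ by $\rd h\wedge-$. We choose $\eta$ such that the order $t$ of its top nonzero component $\eta_t$ is minimal.

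The form $\rd h\wedge\eta_t$ is the component of order $t+1$ of $\omega$, so it is either $\omega$ or $0$. It is not $\omega$, because $\rd h$ vanishes along $x=0$, as all $f_j$ lie in $(x_1,\ldots,x_n)^2$. By Lemma~\ref{lem_Koszul}, we can thus write $\eta_t=\rd h\wedge\zeta$, with $\zeta$ of degree $\ell$ and order $t-1$. We then have $\nabla(\eta-\nabla\zeta)=\omega$, and all components of $\eta-\nabla\zeta$ have order $<t$. This contradicts the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
On $U_p$ we have $(s+1)\tb(s)g^s=Pg^{s+1}$ for some $P\in D_p[s]$. Since $\theta_pg^{s+1}=(s+1)g^{s+1}$, we may take $P\in D_p$. After replacing $P$ by a homogeneous component, we may also assume that it has weight $-1$. Setting $s=m-1$, dividing by $m!$, and summing over $m\geq 0$ gives an equality of holomorphic functions on $U_p$:
$$\tb(\theta_p)e^g=Pe^g.$$

Let $J$ be the right ideal of $D_p$ generated by the negative generators. The ring $D_p$ is spanned by monomials in which the negative generators are written first, so every operator of negative weight lies in $J$. In particular, $P\in J$. By (\ref{eq_Euler}), we also have $\theta_p+\alpha_p\in J$, hence $\tb(\theta_p)-\tb(-\alpha_p)\in J$. It follows that
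$$\tb(-\alpha_p)e^g\in Je^g=\sum_{i=1}^n\de_{x_i}\big(\cO(U_p)e^g\big)+\sum_{d_j<d_p}\de_{y_j}\big(\cO(U_p)e^g\big)+\sum_{d_j>d_p}y_j\cO(U_p)e^g.$$
We now set $y_j=0$ for all $j>p$ and clear the denominators, which are powers of $y_p$. We obtain $\tb(-\alpha_p)y_p^me^h\in T$ for some $m\geq 0$, so $\tb(-\alpha_p)=0$ by Proposition~\ref{prop_nonzero}.
\end{proof}

\section{A lower bound via highest weight vectors}

We next prove Theorem~\ref{thm_lower}, keeping the notation introduced at the beginning of Section~\ref{sec_upper}. Let $R_{\geq N}$ be the ideal of $R$ spanned by the homogeneous elements of degree $\geq N$.

\begin{lem}\label{lem_nilp}
If $d_j>d_q$, then $\de_{y_j}^Ng^s\in D_qR_{\geq N}g^s$ for all $N\gg 0$.
\end{lem}

\begin{proof}
By (\ref{eq_T}), the map of graded $R$-modules
$$\bigoplus_{i=1}^nR(w_i)\oplus R^{\oplus r}\longrightarrow\bigoplus_{l=1}^rR(d_l),\qquad (a,c)\longmapsto\Big(\sum_{i=1}^na_i\frac{\de f_l}{\de x_i}+c_lf_l\Big)_{1\leq l\leq r}$$
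is surjective at every point other than the origin. Its cokernel thus has finite length, so the map is surjective in all degrees $N\gg 0$. For such $N$, let $\varphi\in R$ be homogeneous of degree $N+d_q$. By lifting the vector with $q$th entry $\varphi$ and all other entries $0$, we get homogeneous $a_i$ of degree $N+w_i$ and $c_l$ of degree $N$ such that the vector field
$$\xi=\sum_{i=1}^na_i\de_{x_i}+\sum_{l=1}^rc_ly_l\de_{y_l}=\sum_{i=1}^n\Big(\de_{x_i}a_i-\frac{\de a_i}{\de x_i}\Big)+\sum_{l=1}^ry_l\de_{y_l}c_l$$
satisfies $\xi(g)=y_q\varphi$. The second expression shows that $\xi\in D_qR_{\geq N}$.

For $k\geq 0$, put $g^{[k]}=s(s-1)\cdots(s-k+1)g^{s-k}$. The chain rule gives $\varphi g^{[k+1]}=y_q^{-1}\xi g^{[k]}$, so
$$R_{\geq N+d_q}\,g^{[k+1]}\subseteq D_qR_{\geq N}\,g^{[k]}\quad\text{for all $N\gg 0$ and all $k\geq 0$}.$$
By iterating, we get $R_{\geq N+kd_q}\,g^{[k]}\subseteq D_qR_{\geq N}g^s$. We conclude by taking $k=N$, since $\de_{y_j}^Ng^s=f_j^Ng^{[N]}$ and $Nd_j\geq N+Nd_q$.
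\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Let $u$ be the class of $\frac{b(s)}{s+\lambda}g^s$ in $\cM$. By the definition of $b(s)$, we have $u\neq 0$ and $su=-\lambda u$. It follows from (\ref{eq_T}) that $\rd g$ has no zeros on the open subset $(x\neq 0)$ of $W$, so the class of $(s+1)g^s$ vanishes there. Since $s+1$ divides $\frac{b(s)}{s+\lambda}$, the section $u$ vanishes on $(x\neq 0)$ as well.

Let $q$ be the smallest index such that $u\vert_{U_q}\neq 0$. From now on we work in the $D_q$-module $\Gamma(U_q,\cM)$. We claim that each positive generator has a power that kills $u$. For the $x_i$ and for the $y_j$ with $d_j<d_q$, this holds because $u$ vanishes where these functions are nonzero. In particular, $R_{\geq N}u=0$ for $N\gg 0$, and Lemma~\ref{lem_nilp} then gives the claim for the $\de_{y_j}$ with $d_j>d_q$.

The positive generators commute with each other. We can thus choose a monomial $Q$ in these generators, with as many factors as possible, such that $v=Qu\neq 0$. Every positive generator kills $v$, so (\ref{eq_Euler}) gives
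$$\theta_qv=-\alpha_qv.$$
On the other hand, $\theta_qg^s=sg^s$ implies $\theta_qu=-\lambda u$. If $\mu\in\frac{1}{d_q}{\mathbf Z}_{\geq 0}$ is the weight of $Q$, then
$$\theta_qv=Q(\theta_q+\mu)u=(\mu-\lambda)v.$$
Therefore $\lambda=\alpha_q+\mu$.
\end{proof}

\section{The formula for the minimal exponent}

It remains to put the two bounds together.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By (\ref{eq_def}) and Theorems~\ref{thm_upper} and \ref{thm_lower}, we have
$$\min\{\alpha_1,\ldots,\alpha_r\}\leq\ta(Z)\leq\alpha_p.$$
We compare the $\alpha_q$ as in \cite[Lemma~2.2]{CDM}. For $q<r$, the definition gives
$$\alpha_q-\alpha_{q+1}=\big(|w|-d_1-\ldots-d_q\big)\Big(\frac{1}{d_q}-\frac{1}{d_{q+1}}\Big).$$
This is $\geq 0$ if $q<p$ and $\leq 0$ if $q\geq p$. Hence the minimum is $\alpha_p$, and the theorem follows.
\end{proof}

\begin{thebibliography}{CDMO}

\bibitem[AS]{AS}
A.~Adolphson and S.~Sperber, \emph{On the Jacobian ring of a complete intersection}, J. Algebra \textbf{304} (2006), 1193--1227.

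\bibitem[CDM]{CDM}
Q.~Chen, B.~Dirks, and M.~Musta\c{t}\u{a}, \emph{The minimal exponent of cones over smooth complete intersection projective varieties}, arXiv:2404.18289 (2024).

\bibitem[CDMO]{CDMO}
Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a}, and S.~Olano, \emph{$V$-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. \textbf{811} (2024), 219--256.

\bibitem[CDO]{CDO}
Q.~Chen, B.~Dirks, and S.~Olano, \emph{Restrictions of mixed Hodge modules using generalized $V$-filtrations}, arXiv:2410.09959 (2024).

\bibitem[Kas]{Kashiwara}
M.~Kashiwara, \emph{$D$-modules and microlocal calculus}, Translations of Mathematical Monographs, vol.~217, American Mathematical Society, Providence, RI, 2003.

\bibitem[Lee]{Lee}
J.~Lee, \emph{The minimal exponents of semi-quasihomogeneous and Khovanskii non-degenerate complete intersections}, arXiv:2608.14892 (2026).

\bibitem[Sai]{Saito}
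M.~Saito, \emph{On $b$-function, spectrum and rational singularity}, Math. Ann. \textbf{295} (1993), 51--74.

\bibitem[Wal]{Walther}
U.~Walther, \emph{Bernstein-Sato polynomial versus cohomology of the Milnor fiber for generic hyperplane arrangements}, Compos. Math. \textbf{141} (2005), 121--145.

\end{thebibliography}

\end{document}
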